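# Derived Quot schemes as Grassmannians

Claude

*Autonomous unpublished manuscript*

## Introduction

**(0.1)** Let $X$ be a projective scheme over a field $\mathbb K$ of characteristic 0, and let $\mathcal F$ be a coherent sheaf on $X$. Grothendieck's Quot scheme $Sub_h(\mathcal F)$ parametrizes the subsheaves $\mathcal K\subset\mathcal F$ with Hilbert polynomial $h$. Its tangent space at $[\mathcal K]$ records only the first of the groups $\operatorname{Ext}^i(\mathcal K,\mathcal F/\mathcal K)$. The derived Quot scheme of Ciocan-Fontanine and Kapranov [CK] is meant to record them all. It is a dg-manifold $RSub_h(\mathcal F)$, with finitely many coordinates in each degree, such that

$$\pi_0\,RSub_h(\mathcal F)=Sub_h(\mathcal F),\tag{0.1.1}$$

$$H^iT^\bullet_{[\mathcal K]}RSub_h(\mathcal F)\simeq\operatorname{Ext}^i_{\mathcal O_X}(\mathcal K,\mathcal F/\mathcal K)\quad\text{for all } i\ge0.\tag{0.1.2}$$

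We give a short direct construction of such a dg-manifold.

**(0.2)** In [CK], where $X$ is taken to be smooth, $\mathcal F$ is replaced by a finite truncation $M_{[p,q]}$ of its graded module. Submodules of this truncation are parametrized by a derived Grassmannian $RG_A(h,M_{[p,q]})$, assembled from $A_\infty$-actions and derived fiber products. Theorem 4.3.2 of [CK] asserts that for $0\ll p\ll q$ this dg-manifold is independent of $p,q$ up to quasiisomorphism and satisfies (0.1.1) and (0.1.2).

As Borisov, Katzarkov and Sheshmani [BKS] observe, the argument yields (0.1.2) in a range of degrees which grows with $q$. This restriction cannot be removed. We show in (4.2) that for one point on a conic no pair $(p,q)$ works in all degrees, so the definition has to be changed. In [BKS] one passes to the homotopy limit over $q$, uses invariant theory to represent it by a dg-manifold of infinite type, and then replaces that by one of finite type. Another approach [Ad], [MPR] goes through derived stacks of perfect complexes. It produces a derived scheme rather than a dg-manifold.

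**(0.3)** Our construction needs no $A_\infty$-structures, derived fiber products or limits, and it applies to singular $X$ as well. Suppose first that $X=\mathbb P^n$. Then $M_{\ge p}$ has a finite linear resolution, and subsheaves of $\mathcal F$ give linear subcomplexes of it. Subcomplexes are the zeros of the odd vector field which the differential induces on a graded Grassmannian. An open part of this Grassmannian is the required dg-manifold.

For general $X$ the resolution is infinite. After a Veronese embedding, however, its generators form a module over a graded Lie superalgebra $L$, and the dual module is *finitely generated and projective* over the enveloping algebra $U$ of $L^{\ge2}$. We admit only those subspaces which are direct summands over $U$. This makes the Grassmannian finite-dimensional in each degree and does not change its tangent cohomology.

**(0.4)** Section 1 attaches a Grassmannian to a dg-algebra, and Section 2 contains the algebra of linear resolutions. The main result, Theorem 3.2.3, is proved in Section 3. It gives (0.1.1), (0.1.2) and independence of the truncation.

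Section 4 is not needed for that proof. There we return to the spaces $RG_A(h,M_{[p,q]})$, prove the three assertions of [CK, 4.3.2] for them with the quantifiers in the correct order, and identify our dg-manifold with their limit. No lemma of [CK] is assumed anywhere.

**(0.5)** Several ingredients come from earlier work. The description of a differential as an action of the odd line is taken from Kapranov [Ka], as is the criterion (1.4.1), which we reprove. Grassmannians of subcomplexes appear in [FM] and [DN]. The dictionary between linear complexes and modules over the quadratic dual algebra is classical [BGG], [PP]. Lemma 2.2.1 is a variant of an observation of Movshev and Schwarz, developed in [GKR], that the cohomology of $L^{\ge2}$ computes syzygies over the polynomial ring. Proposition 2.3.1 is close to [AE] and, for complete intersections of quadrics, to the Shamash–Eisenbud construction [Ei]. The proofs in (4.3) condense arguments of [CK]. The new step is the use of $U$ to cut the Grassmannian down to finite type.

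## 1. The Grassmannian of a dg-algebra

**(1.1) Conventions.** Upper indices denote the cohomological *degree*, which governs signs. Lower indices denote a second grading, the *weight*, which does not. We write $\operatorname{Hom}^0$ for maps preserving the weight, and $*$ for the graded dual. Commutative graded algebras and dg-algebras lie in degrees $\le0$. They are *ordinary* if they lie in degree 0.

As in [CK], a *dg-manifold* $Y$ is a smooth variety $Y^0$, possibly disconnected, with a sheaf $\mathcal O_Y^\bullet$ of commutative dg-algebras. As a graded algebra, $\mathcal O_Y^\bullet$ must be locally the symmetric algebra over $\mathcal O_{Y^0}$ of vector bundles of finite rank placed in degrees $-1,-2,\dots$. We put $\pi_0Y=\operatorname{Spec}\underline H^0(\mathcal O_Y^\bullet)$. A *quasiisomorphism* is a morphism inducing isomorphisms on $\pi_0$ and on all the sheaves $\underline H^i(\mathcal O^\bullet)$.

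If $y$ is a point of $\pi_0Y$ with maximal dg-ideal $\mathfrak m$, then $T_y^\bullet Y=(\mathfrak m/\mathfrak m^2)^*$. Its $H^0$ is the Zariski tangent space of $\pi_0Y$. Points may have values in extensions of $\mathbb K$. All our constructions commute with such extensions, so we write pointwise arguments for $\mathbb K$-points.

**(1.2) The graded manifold.** Call a unital associative dg-algebra $(E,\delta)$ *admissible* if $E^i=0$ for $i<0$ and each $E^i$ is finite-dimensional. For a commutative graded algebra $R$ put $E_R=\prod_iR\otimes E^i$, the product being taken in graded spaces. Let $Gr(E)(R)$ be the set of right ideals $eE_R$, where $e$ is an idempotent of degree 0. For a fixed $e$, the graded right ideals complementary to $(1-e)E_R$ are the graphs

$$(e+z)E_R,\qquad z\in(1-e)E_R\,e,\quad\deg z=0,\tag{1.2.1}$$

and the ideal determines $z$.

For ordinary $R$ only $E^0$ matters. The right ideals of $E^0$ form a closed subscheme of a union of usual Grassmannians. By (1.2.1), over $\overline{\mathbb K}$ each ideal which is a direct summand has a neighborhood in this scheme which is an affine space consisting of direct summands. Being a direct summand is local in the flat topology. So on ordinary algebras $Gr(E)$ is represented by a smooth quasiprojective variety $G$.

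For general $R$, reduction modulo $E^{>0}$ gives a map $Gr(E)(R)\to G(R^0)$. Let $\operatorname{Spec}R'\subset G$ be open, and let the idempotent $e\in R'\otimes E^0$ generate the tautological ideal. An ideal in $Gr(E)(R)$ lying over a homomorphism $R'\to R^0$ is complementary to $(1-e)E_R$ modulo $E^{>0}$. Since $E_R$ is complete, it is complementary to $(1-e)E_R$. It is therefore given by a unique $z$ vanishing modulo $E^{>0}$. This part of the functor is thus represented by

$$\operatorname{Sym}_{R'}\Bigl(\bigoplus_{i>0}\bigl((1-e)(R'\otimes E^i)e\bigr)^*\Bigr),$$

where the $i$th summand is a finitely generated projective $R'$-module in degree $-i$. By their universal property these algebras glue to a sheaf $\mathcal O^\bullet$ on $G$. We denote the resulting graded manifold by $Gr(E)$.

**(1.3) The differential.**

**(1.3.1) Proposition.** *$Gr(E)$ is a dg-manifold, functorial in $E$, with the following properties.*

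*(a) If $(R,d_R)$ is a commutative dg-algebra, then $J\in Gr(E)(R)$ defines a morphism of dg-schemes if and only if $J$ is stable under $d_R+\delta$. In particular, for ordinary $R$, the $R$-points of $\pi_0Gr(E)$ are the ideals $eE_R$ with $(1-e)\delta(e)=0$.*

*(b) The tangent complex at a point $eE$ of $\pi_0Gr(E)$ is $(1-e)Ee$, with differential $z\mapsto(1-e)\delta(z)e$.*

*Proof.* Let $\epsilon$ be a variable of degree $-1$. Then $1-\epsilon\delta$ is an automorphism of $E_{R[\epsilon]}$. Applying it to the universal ideal gives a homomorphism $\mathcal O^\bullet\to\mathcal O^\bullet[\epsilon]$, $a\mapsto a+\epsilon\,da$, where $d$ is a derivation of degree 1. Since $\delta^2=0$, we have $(1-\epsilon\delta)(1-\epsilon'\delta)=1-(\epsilon+\epsilon')\delta$. The coefficient of $\epsilon\epsilon'$ in the corresponding identity for $d$ gives $d^2=0$. Functoriality is clear.

The point $J$ commutes with the differentials exactly when $(1-\epsilon\delta)J[\epsilon]=(1+\epsilon d_R)J[\epsilon]$. This proves (a).

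In (b) we have $\delta(e)e=(1-e)\delta(e)=0$, and $e\delta(z)=-\delta(e)z$ because $ez=0$. It follows that $1-\epsilon\delta$ acts on the coordinate (1.2.1) by

$$z\longmapsto z-\epsilon\bigl((1-e)\delta(z)e+z\,\delta(e)\,z\bigr).$$

The term linear in $z$ is the stated differential. $\square$

**(1.4) Recognizing quasiisomorphisms.**

**(1.4.1) Proposition.** *Let $f:Y\to Y'$ be a morphism of dg-manifolds, and let $s:Z\to\pi_0Y$ be a morphism of schemes such that $fs:Z\to\pi_0Y'$ is an open embedding. Let $m\ge0$, and suppose that at all points of $Z$ the morphism $f$ is bijective on $H^iT^\bullet$ for $i\le m$. Then $s$ is an open embedding, and along $Z$ the morphism $f$ induces isomorphisms on $\underline H^{-i}(\mathcal O^\bullet)$ for $i<m$.*

*Proof.* The condition on $H^0T^\bullet$ makes $\pi_0f$ unramified near $s(Z)$, and a section of an unramified morphism is an open embedding.

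For the rest we may take $\mathbb K$ algebraically closed and work with the stalks at a closed point of $Z$. The complexes $\mathcal O^\bullet/\mathfrak m^n$ have finite filtrations with quotients $\operatorname{Sym}^j(\mathfrak m/\mathfrak m^2)$, and in characteristic 0 symmetric powers commute with cohomology. Hence the cone of $\mathcal O_{Y'}^\bullet/\mathfrak m'^{\,n}\to\mathcal O_Y^\bullet/\mathfrak m^n$ is exact in degrees $\ge-m$. Its terms are finite-dimensional, so the same holds in the inverse limit over $n$.

In each degree, $\varprojlim\mathcal O^\bullet/\mathfrak m^n$ is the usual completion of a finitely generated $\mathcal O^0$-module. Its cohomology is therefore the completed stalk of $\underline H^\bullet(\mathcal O^\bullet)$. So for $i<m$ our map of coherent sheaves on $Z$ is bijective on all completed stalks, and hence is an isomorphism. $\square$

## 2. Linear resolutions

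**(2.1) Reminder on Koszul algebras.** Let $A=\bigoplus_{r\ge0}A_r$ be a commutative algebra generated over $A_0=\mathbb K$ by a finite-dimensional space $V=A_1$, and put $S=\operatorname{Sym}V$. In this section $A$ is *Koszul*: the module $\mathbb K$ has a linear free resolution over $A$.

Let $x_a$ be a basis of $V$, and let $\xi_a$ be the dual basis, placed in degree 1. The quadratic dual $B$ of $A$ is the associative algebra generated by the $\xi_a$ subject to

$$\Bigl(\sum x_a\otimes\xi_a\Bigr)^2=0\quad\text{in }A\otimes B.$$

These relations are combinations of the supercommutators $[\xi_a,\xi_b]$. So $B$ is the enveloping algebra of a graded Lie superalgebra $L=L^1\oplus L^2\oplus\cdots$ with $L^1=V^*$. Let $U\subset B$ be the enveloping algebra of the ideal $L^{\ge2}$. We use two standard facts.

(2.1.1) The Koszul complex $B\otimes A^*$, with differential $b\otimes\alpha\mapsto\sum b\xi_a\otimes x_a\alpha$, is a resolution of $\mathbb K$ [PP, Ch. 2]. For $A=S$ it is the usual Koszul resolution $\Lambda\otimes S^*$, where $\Lambda=\bigwedge V^*$.

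(2.1.2) By the Poincaré–Birkhoff–Witt theorem, $B$ is a free right $U$-module and $B\otimes_U\mathbb K=\Lambda$.

**(2.2) Two complexes.** For a graded left $B$-module $N$, let $N^U$ be the submodule annihilated by $L^{\ge2}$. The operator $\sum x_a\otimes\xi_a$ has square zero on both

$$P(N)=A\otimes N\qquad\text{and}\qquad P_S(N)=S\otimes N^U.$$

We regard these as complexes of free modules in which the generators from $N^{-j}$ have degree $-j$ and weight $j$.

**(2.2.1) Lemma.** *If $N$ is injective as a graded $U$-module, the natural map $P_S(N)\to P(N)$ is a quasiisomorphism.*

*Proof.* This map is obtained by applying $\operatorname{Hom}_B(-,N)$ to the morphism $B\otimes A^*\to\Lambda\otimes S^*$ of resolutions of $\mathbb K$. Both resolutions consist of modules acyclic for this functor. Indeed, the first is free, and by (2.1.2) we have $\operatorname{Ext}^i_B(\Lambda,N)=\operatorname{Ext}^i_U(\mathbb K,N)=0$ for $i>0$. $\square$

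For two graded $B$-modules $N,N'$, the algebra $L$ acts on the graded space $\operatorname{Hom}_{\mathbb K}(N,N')$ by supercommutators. Write $\operatorname{Hom}_U(N,N')$ for the part annihilated by $L^{\ge2}$, and put

$$C(N,N')=\bigoplus_{i\ge0}S_i\otimes\operatorname{Hom}_U(N,N')^i,\qquad\delta=\sum x_a\otimes[\xi_a,-].$$

Composition makes $C(N,N)$ a dg-algebra.

**(2.2.2) Corollary.** *If $N'$ is injective over $U$, the natural map from $C(N,N')$ to the complex $\operatorname{Hom}^0_A(P(N),P(N'))$ is a quasiisomorphism.*

*Proof.* The module $\operatorname{Hom}_{\mathbb K}(N,N')$ represents the exact functor $\operatorname{Hom}_U(-\otimes N,N')$, so it is injective over $U$. Apply the lemma to it and take the part of weight 0. $\square$

**(2.3) The module of syzygies.** Let $R$ be an ordinary Noetherian algebra. Call a graded $R\otimes A$-module $M=\bigoplus_{r\ge0}M_r$ *linear* if the $M_r$ are finitely generated projective $R$-modules and all fibers of $M$ over $\operatorname{Spec}R$ have linear free resolutions *over $S$*. The last condition means that the fibers of the Koszul complex

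$$\textstyle\bigwedge V\otimes M_0\to\bigwedge V\otimes M_1\to\bigwedge V\otimes M_2\to\cdots$$

have cohomology only in the first term.

Put $I_r=B^*\otimes M_r$, with $(B^j)^*\otimes M_r$ in degree $-j-r$. As $B^*$ is a $B$-bimodule, the maps

$$\partial:I_r\to I_{r+1},\qquad\phi\otimes v\mapsto\sum\phi\xi_a\otimes x_av,$$

form a complex of left $B$-modules. By (2.1.2), $I_\bullet^U$ is the Koszul complex above, and $I_r\simeq U^*\otimes I_r^U$ as an $R\otimes U$-module. Define

$$W(M)=\operatorname{Ker}(\partial:I_0\to I_1).$$

This module lies in degrees $\le0$, with $W(M)^0=M_0$ and $W(M)^{-1}=\operatorname{Ker}(V\otimes M_0\to M_1)$. Multiplication $A\otimes M_0\to M$ therefore gives a morphism of complexes $\eta:P(W(M))\to M$.

**(2.3.1) Proposition.** *Let $M$ be linear.*

*(a) The sequence $0\to W(M)\to I_0\to I_1\to\cdots$ is split exact over $R\otimes U$. In particular, $W(M)$ commutes with base change.*

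*(b) The functor $W$ takes short exact sequences of linear modules to exact sequences which split over $R\otimes U$.*

*(c) If $R=\mathbb K$, then $W(M)$ is injective over $U$, and both $P(W(M))$ and $P_S(W(M))$ are resolutions of $M$.*

*Proof.* (a) In each degree $I_\bullet^U$ is a finite complex of projective $R$-modules whose fibers are exact for $r>0$. By Nakayama's lemma there are $R$-linear maps $\sigma:I_{r+1}^U\to I_r^U$ with $\partial\sigma+\sigma\partial=1$ for $r>0$. Extend them $U$-linearly to the modules $U^*\otimes I_r^U$, and put $u=\partial\sigma+\sigma\partial$.

For $r>0$ the $U$-linear map $u-1$ kills $I_r^U$. It therefore lowers the filtration of $I_r$ by the annihilators of the powers of $U^{>0}$, and so is locally nilpotent. Thus $u$ is invertible for $r>0$. Since $u$ commutes with $\partial$, the maps $\sigma u^{-1}$ split the sequence.

(b) Exactness follows from (a), since $I_\bullet$ is an exact functor of $M$. If $M'\subset M$ is the first term of the sequence, then $W(M')$ is a summand of $B^*\otimes M'_0$, hence of $B^*\otimes M_0$, hence of $W(M)$.

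(c) The $I_r$ are injective over both $B$ and $U$, so (a) gives the first claim. By (2.1.1), the cohomology of $P(W(M))$ at $A_r\otimes W(M)$ is $\operatorname{Ext}_B^r(\mathbb K,W(M))$. The resolution $I_\bullet$ shows that this group is $M_r$, placed in degree $-r$. That degree corresponds to $A_r\otimes W(M)^0$. So $P(W(M))$ has cohomology only in degree 0, with the same Hilbert function as $M$. Since $M_0$ generates $M$, the map $\eta$ is a quasiisomorphism. For $P_S$ apply (2.2.1). $\square$

## 3. Derived Quot schemes

**(3.1) The dg-algebra of a sheaf.** Let $X$, $\mathcal F$, $h$ be as in (0.1). We abbreviate $Sub_h(\mathcal F)$ to $Sub$ and write $\mathcal Q=\mathcal F/\mathcal K$. We need three classical results.

(3.1.1) The functor of families of subsheaves $\mathcal K\subset\mathcal F$ with flat quotient and Hilbert polynomial $h$ is represented by a projective scheme $Sub$. For $p\gg0$, the sheaf $\mathcal F$ and the sheaves $\mathcal K,\mathcal Q$ at all points of $Sub$ are $p$-regular [Gr], [Mu, Lecture 14]. We call such $p$ *large*.

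(3.1.2) If $\mathcal G$ is $p$-regular, then $\mathcal G(p+r)$ has no higher cohomology for $r\ge0$, and $\Gamma_p(\mathcal G)=\bigoplus_{r\ge0}H^0(\mathcal G(p+r))$ has a linear resolution over the polynomial ring [Mu], [EG].

(3.1.3) All sufficiently high Veronese subalgebras of the homogeneous coordinate ring of $X$ are Koszul [Ba], [ERT].

Replacing $\mathcal O(1)$ by $\mathcal O(\nu)$ and $h(t)$ by $h(\nu t)$ does not change $Sub$. So in this section we assume that the homogeneous coordinate ring $A$ is Koszul, and we put $\mathbb P=\operatorname{Proj}S$.

Fix a large $p$. For a flat family $\mathcal G$ of $p$-regular sheaves, the module $\Gamma_p(\mathcal G)$ is linear, by (3.1.2) and cohomology and base change. Write $W_p(\mathcal G)=W(\Gamma_p(\mathcal G))$. Let $\mathcal P(N)$ and $\mathcal P_S(N)$ be the complexes of sheaves on $X$ and on $\mathbb P$ associated with $P(N)$ and $P_S(N)$, twisted by $\mathcal O(-p)$. By (2.3.1)(c), for a $p$-regular sheaf $\mathcal G$ and $N=W_p(\mathcal G)$ both are resolutions of $\mathcal G$.

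Now put

$$W=W_p(\mathcal F),\qquad E_p=C(W,W).$$

By (2.3.1)(a), $W^*$ is a finitely generated projective $U$-module. Hence $\operatorname{Hom}_U(W,W)$ is finite-dimensional in each degree and commutes with extension of scalars. In particular, $E_p$ is admissible.

**(3.2) The main theorem.** Two idempotents in $R\otimes E_p^0$ generate the same right ideal if and only if they have the same image in $R\otimes W$. Also, $(1-e)\delta(e)=\sum x_a\otimes(1-e)\xi_ae$. So by (1.3.1)(a), the $R$-points of $\pi_0Gr(E_p)$ are the graded $R\otimes B$-submodules $W'\subset R\otimes W$ which are direct summands over $R\otimes U$. By (2.3.1) we obtain a morphism

$$\alpha:Sub\to\pi_0Gr(E_p),\qquad\mathcal K\mapsto W_p(\mathcal K).$$

**(3.2.1) Proposition.** *The morphism $\alpha$ is an open embedding.*

*Proof.* Define integers $b_j$ by

$$\sum_j(-1)^jb_jt^j=(1-t)^{\dim V}\sum_{r\ge0}h(p+r)t^r.$$

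Let $Z'\subset\pi_0Gr(E_p)$ be the open and closed subscheme on which $W'^{\,U}$ has rank $b_j$ in degree $-j$ for all $j$. On $\mathbb P\times Z'$ we have the finite complex of vector bundles $\mathcal C=\mathcal P_S(W/W')$. Let $Z\subset Z'$ be the set of points over which the fiber of $\mathcal C$ is exact in negative degrees.

By the local criterion of flatness [St, Tag 00MI], the fiber is exact in negative degrees at a point of $\mathbb P\times Z'$ if and only if $\mathcal C$ is so at that point and $\underline H^0(\mathcal C)$ is flat over $Z'$ there. This is an open condition, and $\mathbb P$ is proper. Hence $Z$ is open, and $\underline H^0(\mathcal C)$ is flat over $Z$. This sheaf is a quotient of the pullback of $\underline H^0(\mathcal P_S(W))=\mathcal F$. By the choice of the $b_j$, the kernel has Hilbert polynomial $h$. We get a morphism $\beta:Z\to Sub$.

By (2.3.1), $\alpha$ takes values in $Z$. For a flat family of quotients $\mathcal Q$, the natural map $\underline H^0(\mathcal P_S(W_p(\mathcal Q)))\to\mathcal Q$ is an isomorphism on fibers, hence an isomorphism. So $\beta\alpha=\mathrm{id}$.

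Conversely, let $W'$ be an $R$-point of $Z$ and let $\mathcal K=\beta(W')$. The sections in $W'^{\,0}$ vanish in $\underline H^0(\mathcal C)(p)$, so $W'^{\,0}\subset H^0(\mathcal K(p))$. An element $w\in R\otimes W^{-j}$, viewed as a linear map on $B^j$, is the map $b\mapsto bw$. Since $W'$ is stable under $B$, it follows that

$$W'\subset(R\otimes W)\cap\bigl(B^*\otimes H^0(\mathcal K(p))\bigr)=W_p(\mathcal K).$$

Choose a complement to $W'$ in $W_p(\mathcal K)$ over $R\otimes U$. It has no $U$-invariants, because $W'^{\,U}$ and $W_p(\mathcal K)^U$ have the same ranks $b_j$. But a nonzero $U$-module bounded above has invariants in its top degree. So the complement vanishes, and $\alpha\beta=\mathrm{id}$. $\square$

**(3.2.2) Definition.** The derived Quot scheme $RSub_h(\mathcal F)_p$ is the open part of $Gr(E_p)$ obtained by deleting the closed set $\pi_0Gr(E_p)\smallsetminus\alpha(Sub)$.

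**(3.2.3) Theorem.** *Let $X$ be any projective scheme over $\mathbb K$ and let $p$ be large. Then $RSub_h(\mathcal F)_p$ is a quasiprojective dg-manifold with the following properties.*

*(a) There are quasiisomorphisms of dg-manifolds*

$$RSub_h(\mathcal F)_p\longleftarrow Y\longrightarrow RSub_h(\mathcal F)_{p+1}$$

*inducing the identity of $Sub_h(\mathcal F)$. Thus, up to quasiisomorphism, $RSub_h(\mathcal F)_p$ does not depend on $p$.*

*(b) $\pi_0RSub_h(\mathcal F)_p=Sub_h(\mathcal F)$.*

*(c) For every point $[\mathcal K]$ of $Sub_h(\mathcal F)$ and every $i\ge0$,*

$$H^iT^\bullet_{[\mathcal K]}RSub_h(\mathcal F)_p\simeq\operatorname{Ext}^i_{\mathcal O_X}(\mathcal K,\mathcal F/\mathcal K).$$

Part (b) is Proposition 3.2.1. We prove (c) and then (a).

**(3.3) The tangent complex.**

**(3.3.1) Lemma.** *Let $N$ be a $B$-module in degrees $\le0$ with finite-dimensional components, and let $\mathcal G$ be $p$-regular. Then*

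$$H^iC(N,W_p(\mathcal G))=\operatorname{Ext}^i_{\mathcal O_X}(\mathcal P(N),\mathcal G).$$

*Proof.* We have quasiisomorphisms

$$C(N,W_p(\mathcal G))\to\operatorname{Hom}^0_A\bigl(P(N),P(W_p(\mathcal G))\bigr)\to\operatorname{Hom}^0_A\bigl(P(N),\Gamma_p(\mathcal G)\bigr)=\operatorname{Hom}_{\mathcal O_X}(\mathcal P(N),\mathcal G).$$

The first is (2.2.2). The second comes from (2.3.1)(c), since $P(N)$ is a bounded above complex of free modules. The terms of $\mathcal P(N)$ are sums of sheaves $\mathcal O_X(-p-j)$ with $j\ge0$, and these have no higher Ext into $\mathcal G$. So the last complex computes Ext. $\square$

By (1.3.1)(b), the tangent complex at $[\mathcal K]$ is $C(W_p(\mathcal K),W_p(\mathcal Q))$. Since $\mathcal P(W_p(\mathcal K))$ resolves $\mathcal K$, the lemma proves (3.2.3)(c).

**(3.4) Independence of the truncation.** Put $I(\mathcal G)=B^*\otimes H^0(\mathcal G(p))$. By (2.3.1)(a) there is an exact sequence of $B$-modules, split over $U$,

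$$0\to W_p(\mathcal G)\to I(\mathcal G)\to\overline W(\mathcal G)\to0,$$

where $\overline W(\mathcal G)=\operatorname{Ker}(I_1\to I_2)$ is $W_{p+1}(\mathcal G)$ with all degrees lowered by 1. Let $\widetilde E\subset C(I(\mathcal F),I(\mathcal F))$ be the dg-subalgebra formed from the endomorphisms preserving $W_p(\mathcal F)$. It is admissible. Restriction and passage to the quotient give homomorphisms $E_p\leftarrow\widetilde E\to E_{p+1}$.

Let $\mathcal K$ be an $R$-point of $Sub$. By (2.3.1), the surjection $R\otimes I(\mathcal F)\to I(\mathcal Q)$ has an $R\otimes U$-linear section which takes the summand $W_p(\mathcal Q)$ into $R\otimes W_p(\mathcal F)$. So $I(\mathcal K)$ is the image of an idempotent in $R\otimes\widetilde E^0$. As $I(\mathcal K)$ is stable under $B$, we get a morphism $s:Sub\to\pi_0Gr(\widetilde E)$ lifting the embeddings $\alpha$ for $p$ and for $p+1$.

The tangent complex at $s[\mathcal K]$ is the subcomplex of $C(I(\mathcal K),I(\mathcal Q))$ formed from the maps taking $W_p(\mathcal K)$ into $W_p(\mathcal Q)$. It surjects onto the tangent complexes of $Gr(E_p)$ and $Gr(E_{p+1})$, with respective kernels

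$$C(\overline W(\mathcal K),I(\mathcal Q))\qquad\text{and}\qquad C(I(\mathcal K),W_p(\mathcal Q)).$$

We claim that both are acyclic. Regard $H^0(\mathcal G(p))$ as an $A$-module concentrated in weight 0. It is linear, and its module $W$ is $I(\mathcal G)$, so $P(I(\mathcal G))$ resolves it. By (2.2.2), the first kernel is therefore quasiisomorphic to $\operatorname{Hom}_A^0(P(\overline W(\mathcal K)),H^0(\mathcal Q(p)))$. This is zero, because $P(\overline W(\mathcal K))$ lies in weights $\ge1$. The second kernel is acyclic by (3.3.1), because the complex of sheaves $\mathcal P(I(\mathcal K))$ is exact.

Now apply (1.4.1), for all $m$, to both projections. It shows that $s$ is an open embedding, and that a small enough open neighborhood $Y$ of $s(Sub)$ in $Gr(\widetilde E)$ is as required in (a). Theorem 3.2.3 is proved. $\square$

**(3.4.1) Remark.** The algebra $E_p$ and the set deleted in (3.2.2) are invariant under automorphisms of $\mathcal F$. So $\operatorname{Aut}(\mathcal F)$ acts on $RSub_h(\mathcal F)_p$, as is needed for the application to moduli of bundles proposed in [CK, 4.3.8].

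## 4. Comparison with finite truncations

**(4.1) The derived $A$-Grassmannian.** We return to an arbitrary projective embedding of $X$. Let $A$ be a graded subalgebra of $\bigoplus_rH^0(\mathcal O_X(r))$ which contains the homogeneous coordinate ring and has $A_0=\mathbb K$. Let $M=\bigoplus_rH^0(\mathcal F(r))$, and let $K,Q$ be the analogous modules for $\mathcal K,\mathcal Q$. Put $M_{[p,q]}=M_{\ge p}/M_{>q}$, where $p$ is large.

For graded $A$-modules $N,N'$, the bar complex

$$D(N,N')=\bigoplus_{n\ge0}\operatorname{Hom}^0_{\mathbb K}(A_{>0}^{\otimes n}\otimes N,N')$$

computes the groups $\operatorname{Ext}_A^{i,0}(N,N')$ in the category of graded modules. The cup product makes $D_{[p,q]}=D(M_{[p,q]},M_{[p,q]})$ an admissible dg-algebra. Let $RG_{[p,q]}$ be the part of $Gr(D_{[p,q]})$ lying over the product of Grassmannians $\prod_{r=p}^qG(h(r),M_r)$. By (1.3.1), $\pi_0RG_{[p,q]}$ is the scheme $G_A(h,M_{[p,q]})$ of submodules $N\subset M_{[p,q]}$ with Hilbert function $h$. The tangent complex at $N$ is $D(N,M_{[p,q]}/N)$.

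The dg-manifold $RG_A(h,M_{[p,q]})$ of [CK, (3.9), (4.2)] classifies triples consisting of a graded subbundle $N$, an $A_\infty$-action on it, and an $A_\infty$-morphism $f:N\to M_{[p,q]}$ extending the inclusion. The cochains factoring through $f$ form a dg right ideal. Locally it is generated by the idempotent $f(\rho f)^{-1}\rho$, where $\rho$ is a linear retraction onto $N$. By (1.3.1)(a) this defines a morphism

$$RG_A(h,M_{[p,q]})\to RG_{[p,q]}.$$

It is the identity on $\pi_0$. On tangent complexes it is surjective, and its kernel is the cone of the identity of $D^{\ge1}(N,N)$. By (1.4.1) it is a quasiisomorphism, so we may work with $RG_{[p,q]}$.

Restriction of cochains gives a *projection* $RG_{[p,q]}\to RG_{[p',q']}$ when $[p',q']\subset[p,q]$. More generally, let $A'\subset\bigoplus_rA_{\nu r}$ be an algebra of the same kind for $\mathcal O(\nu)$. Restriction then gives a projection to the space $RG_{[p',q']}$ built from $A'$ whenever $[\nu p',\nu q']\subset[p,q]$.

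**(4.2) An example.** Let $X\simeq\mathbb P^1$ be a plane conic, let $\mathcal F=\mathcal O_X$, and let $\mathcal K$ be the ideal of a point. For $r\ge1$ the spaces $A_r$, $K_r$, $Q_r$ have dimensions $2r+1$, $2r$, $1$. The Hilbert series of $K_{\ge p}$ divided by that of $A$ is

$$t^p\,\frac{2p-(2p-2)t}{1+t}=t^p\bigl(2p-(4p-2)t+(4p-2)t^2-\cdots\bigr).$$

The Euler characteristic of the finite complex $D(K_{[p,q]},Q_{[p,q]})$ is the sum of the coefficients of $t^p,\dots,t^q$ in this series. Hence

$$\chi\bigl(T_{[\mathcal K]}^\bullet RG_{[p,q]}\bigr)=\begin{cases}2p,&q-p\text{ even},\\2-2p,&q-p\text{ odd}.\end{cases}$$

On the other hand, $\sum(-1)^i\dim\operatorname{Ext}^i(\mathcal K,\mathcal Q)=1$. So $RG_{[p,q]}$ fails (0.1.2) for all $1\le p\le q$.

The Euler characteristics for $1\le p<p'$ also never agree. A quasiisomorphism of dg-manifolds preserves tangent cohomology [Ka, Prop. 1.2.3], so no projection with $p<p'$ is a quasiisomorphism. Parts (a) and (c) of [CK, 4.3.2] must therefore be restricted to a range of degrees.

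**(4.3) Stabilization in a range of degrees.**

**(4.3.1) Theorem.** *Let $p$ be large and $m\ge0$. There is a bound $q(A,p,m)$ such that the following hold for $q\ge q(A,p,m)$.*

*(a) A projection whose source and target both satisfy this bound is an isomorphism on $\pi_0$ and on $\underline H^{-i}(\mathcal O^\bullet)$ for $i<m$.*

*(b) $\pi_0RG_{[p,q]}=Sub$.*

*(c) $H^iT^\bullet_{[\mathcal K]}RG_{[p,q]}=\operatorname{Ext}^i_{\mathcal O_X}(\mathcal K,\mathcal Q)$ for all points $[\mathcal K]$ and all $i\le m$.*

*Proof.* (b) Consider a family of submodules $N\subset M_{\ge p}$ with Hilbert function $h$ and locally free quotient. It is contained in $K_{\ge p}$, where $\mathcal K$ is the associated sheaf, and the ranks agree. So $N=K_{\ge p}$. Thus $Sub$ classifies such families, and each of them is generated in weight $p$.

Let $Z_q\subset G_A(h,M_{[p,q]})$ be the open subscheme of submodules generated in weight $p$. Equivalently, $Z_q$ is the locally closed subscheme of $G(h(p),M_p)$ on which $M_r/A_{r-p}N_p$ is locally free of rank $\dim M_r-h(r)$ for $p\le r\le q$. By generic freeness, the modules $M_{\ge p}/AN_p$ have only finitely many Hilbert functions. So the sets $Z_q$ stabilize, and then the schemes $Z_q$ stabilize by the Noetherian property. Hence there is $q_0$ such that $Z_q=Sub$ for $q\ge q_0$.

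For $q\ge q_0$ let $C_q\subset G_A(h,M_{[p,q]})$ be the closed set of submodules whose truncation is not in $Z_{q_0}$. The $C_q$ are projective, so their images in one another are closed and stabilize. If all were nonempty, they would have a compatible system of $\overline{\mathbb K}$-points. This would be a submodule of $M_{\ge p}$ with Hilbert function $h$ not generated in weight $p$, which is impossible.

So for $q\gg0$ every point $N$ of $G_A(h,M_{[p,q]})$ has $N_p\in Z_{q_0}=Z_q$. By dimension, $N_p$ then generates $N$. Therefore $G_A(h,M_{[p,q]})=Z_q=Sub$.

(c) The bar resolution of $K_{\ge p}$ gives a resolution of $\mathcal K$ by direct sums of sheaves $\mathcal O_X(-r)$ with $r\ge p$. Hence $D(K_{\ge p},Q_{\ge p})$ computes $\operatorname{Ext}^\bullet_{\mathcal O_X}(\mathcal K,\mathcal Q)$, compatibly with restriction of cochains. The tangent complex is the quotient of this complex by $D(K_{\ge p},Q_{>q})$. So it suffices to have

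$$\operatorname{Ext}^{i,0}_A(K_{\ge p},Q_{>q})=0\quad\text{for }i\le m+1.$$

This holds once $q$ bounds the weights of the generators in the first $m+2$ terms of a free resolution of $K_{\ge p}$. To make the bound uniform, cover $Sub$ by finitely many affine opens $\operatorname{Spec}R$ and resolve the universal $K_{\ge p}$ by finitely generated free $R\otimes A$-modules. By flatness, these resolutions remain exact on all fibers.

(a) This follows from (b), (c) and (1.4.1). $\square$

**(4.4) Passage to the limit.**

**(4.4.1) Proposition.** *Let $A$ be the Koszul algebra of Section 3, and let $q\ge q(A,p,m)$. There are morphisms of dg-manifolds*

$$RSub_h(\mathcal F)_p\longleftarrow Y_q\longrightarrow RG_{[p,q]}$$

*inducing the identity on $\pi_0=Sub$. The first is a quasiisomorphism, and the second is an isomorphism on $\underline H^{-i}(\mathcal O^\bullet)$ for $i<m$.*

*Proof.* Raise the weights in $P(W)$ by $p$, and extend $D$ to complexes of modules by taking total complexes. Then $\Delta=D(P(W),M_{[p,q]})$ is a dg-bimodule over $D_{[p,q]}$ and $E_p$. It is finite-dimensional, lies in degrees $\ge0$, and contains the cocycle $\eta$ of (2.3). Form the admissible dg-algebra

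$$\widetilde E_q=\begin{pmatrix}E_p&0\\ \Delta[-1]&D_{[p,q]}\end{pmatrix},$$

whose differential is the entrywise one plus the commutator with $\eta$. It projects onto its two diagonal entries.

Since $\eta$ takes $P(W_p(\mathcal K))$ into $K_{[p,q]}$, the pair $(W_p(\mathcal K),K_{[p,q]})$ defines a morphism $Sub\to\pi_0Gr(\widetilde E_q)$. The tangent complex at the image of $[\mathcal K]$ is the shifted cone of the map

$$C(W_p(\mathcal K),W_p(\mathcal Q))\oplus D(K_{[p,q]},Q_{[p,q]})\longrightarrow D\bigl(P(W_p(\mathcal K)),Q_{[p,q]}\bigr)$$

given, up to sign, by composition with $\eta$. On the second summand this map is a quasiisomorphism, by (2.3.1)(c). On the first it induces $\operatorname{Ext}_A^{i,0}(K_{\ge p},Q_{\ge p})\to\operatorname{Ext}_A^{i,0}(K_{\ge p},Q_{[p,q]})$, which is bijective for $i\le m$ by the proof of (4.3.1)(c).

So the projection to $Gr(E_p)$ is bijective on all $H^iT^\bullet$, and the projection to $RG_{[p,q]}$ is bijective for $i\le m$. Apply (1.4.1), and take for $Y_q$ a small neighborhood of $Sub$. $\square$

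The algebras $\widetilde E_q$ form an inverse system. Restricting all structure sheaves to the topological space $Sub$, we therefore obtain quasiisomorphisms of sheaves of dg-algebras

$$\mathcal O^\bullet_{RSub_h(\mathcal F)_p}\longrightarrow\varinjlim_q\mathcal O^\bullet_{Y_q}\longleftarrow\varinjlim_q\mathcal O^\bullet_{RG_{[p,q]}}.$$

By (4.3.1)(a), the last sheaf does not change, up to quasiisomorphism, under a Veronese embedding. In this sense $RSub_h(\mathcal F)_p$ is the limit of the spaces of [CK] for the *original* embedding of $X$. In particular, its structure sheaf on $Sub$ is independent, up to quasiisomorphism, of the integer $\nu$ chosen in (3.1).

## References

[Ad] N. Adhikari, *Derived quot schemes*, arXiv:2211.13845.

[AE] L. Avramov, D. Eisenbud, *Regularity of modules over a Koszul algebra*, J. Algebra **153** (1992), 85–90.

[Ba] J. Backelin, *On the rates of growth of the homologies of Veronese subrings*, Lecture Notes in Math. **1183**, Springer, 1986, 79–100.

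[BGG] I. Bernstein, I. Gelfand, S. Gelfand, *Algebraic bundles over $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. **12** (1978), 212–214.

[BKS] D. Borisov, L. Katzarkov, A. Sheshmani, *Shifted symplectic structures on derived Quot-stacks II: Derived Quot-schemes as dg manifolds*, arXiv:2312.02815.

[CK] I. Ciocan-Fontanine, M. Kapranov, *Derived Quot schemes*, Ann. Sci. École Norm. Sup. **34** (2001), 403–440. Our references are to arXiv:math/9905174.

[DN] C. Di Natale, *Derived moduli of complexes and derived Grassmannians*, arXiv:1407.5900.

[Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. **260** (1980), 35–64.

[EG] D. Eisenbud, S. Goto, *Linear free resolutions and minimal multiplicity*, J. Algebra **88** (1984), 89–133.

[ERT] D. Eisenbud, A. Reeves, B. Totaro, *Initial ideals, Veronese subrings, and rates of algebras*, Adv. Math. **109** (1994), 168–187.

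[FM] D. Fiorenza, M. Manetti, *L-infinity algebras, Cartan homotopies and period maps*, arXiv:math/0605297.

[GKR] A. Gorodentsev, A. Khoroshkin, A. Rudakov, *On syzygies of highest weight orbits*, arXiv:math/0602316.

[Gr] A. Grothendieck, *Techniques de construction et théorèmes d'existence en géométrie algébrique IV: les schémas de Hilbert*, Séminaire Bourbaki **221** (1960/61).

[Ka] M. Kapranov, *Injective resolutions of BG and derived moduli spaces of local systems*, J. Pure Appl. Algebra **155** (2001), 167–179.

[MPR] S. Monavari, E. Pavia, A. Ricolfi, *Derived hyperquot schemes*, arXiv:2409.16858.

[Mu] D. Mumford, *Lectures on Curves on an Algebraic Surface*, Princeton Univ. Press, 1966.

[PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, Univ. Lecture Series **37**, Amer. Math. Soc., 2005.

[St] The Stacks Project Authors, *The Stacks Project*.
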